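\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}

\newtheorem*{kconj}{Kontsevich's Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Non-existence of a Frobenius Endomorphism for Local Systems on a Closed Surface.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
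\maketitle

\begin{abstract}
We study the operations on complex local systems on a closed surface of genus at least two that respect direct sums and tensor products.
As an application, we disprove, for every curve of genus at least two over every finite field, Kontsevich's conjecture that the Frobenius action on $\ell$-adic local systems is modelled by an endomorphism of the tensor category of local systems on the corresponding surface.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

Drinfeld \cite{Drinfeld} counted the irreducible $\ell$-adic local systems of rank two on a curve over $\overline{\bF}_q$ that are fixed by the $n$-th power of the Frobenius $\Fr$.
As a function of $n$, his answer has the shape of a Lefschetz fixed point formula.
Kontsevich proposed to explain this by a dynamical system in characteristic zero, whose phase space is the moduli space of local systems on a topological surface \cite[Conjecture 2]{Kontsevich}.

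\begin{kconj}
Let $C$ be a smooth, projective and geometrically connected curve of genus $g\geq2$ over $\bF_q$, and let $S$ be a closed oriented surface of genus $g$.
Then the tensor category of finite-dimensional complex local systems on $S$ has an endomorphism $\Phi$ with the following properties.

\textup{(K1)} For each $N\geq1$, $\Phi$ acts on the moduli of irreducible local systems of rank $N$ by a rational map defined over $\bQ$.

\textup{(K2)} This map multiplies the natural symplectic form by $q$.

\textup{(K3)} For all $n,N\geq1$, the irreducible motivic local systems of rank $N$ on $C_{\overline{\bF}_q}$ fixed by $\Fr^n$ are in bijection with the $\overline{\bQ}$-local systems of rank $N$ on $S$ fixed by $\Phi^n$, compatibly with Galois symmetries and tensor constructions.
\end{kconj}

Kontsevich gives two examples in favour of this picture.
In rank one the moduli space is the torus $\bT=H^1(S,\bC^{\times})$, and a monomial self-map of $\bT$ has the right numbers of periodic points and multiplies the symplectic form by $q$ \cite[1.1]{Kontsevich}.
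On the sphere with three punctures, hypergeometric local systems of rank two correspond to periodic points of a map built from Chebyshev polynomials \cite[1.2.1]{Kontsevich}.
He also notes that $\Phi$ cannot come from an endomorphism of $\pi_1(S)$; indeed a self-map of $S$ has degree $0$ or $\pm1$ by Kneser's theorem \cite{Kneser}.
This is his reason for asking only for an endomorphism of the tensor category.

We show that the obstruction survives the passage to tensor categories.
Kontsevich offers the conjecture as a guess and describes its formulation as loose, so we work under a hypothesis weaker than the existence of a functor.
Let $R^+(S)$ be the set of isomorphism classes of semisimple complex local systems on $S$.
It is a semiring under $\oplus$ and $\otimes$.
Any additive monoidal endofunctor, followed by semisimplification, gives an endomorphism of this semiring.
Such an endomorphism acts on the group $\bT$, and hence on its $\ell$-torsion subgroup $\bT[\ell]\cong H^1(S,\bF_\ell)$ for every prime $\ell$.

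\begin{mainthm}
Let $S$ be a closed oriented surface of genus $g\geq2$, and let $\Phi$ be an endomorphism of the semiring $R^+(S)$.

\textup{(i)} Assume that $\Phi$ sends a rank one local system of prime order $p$ to the trivial one.
Then, for every prime $\ell>3p^4$, the subspace $\Phi(\bT[\ell])$ of $H^1(S,\bF_\ell)$ is isotropic for the cup product.

\textup{(ii)} Assume that $\Phi$ acts on $\bT$ by a rational map that multiplies the symplectic form by a constant $c$.
Then $c\in\{0,1,-1\}$.

\textup{(iii)} Let $C$ be a smooth, projective and geometrically connected curve of genus $g$ over $\bF_q$.
Then, for some $n\geq1$, the number of rank one $\overline{\bQ}$-local systems on $S$ fixed by $\Phi^n$ differs from the number of rank one $\ell$-adic local systems on $C_{\overline{\bF}_q}$ fixed by $\Fr^n$.
\end{mainthm}

Thus Kontsevich's Conjecture is false for every $C$, for two separate reasons.
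By (ii), conditions (K1) and (K2) for $N=1$ contradict each other.
By (iii), condition (K3) for $N=1$ fails even as an equality of cardinalities, whether or not $\Phi$ is algebraic.
In particular, the monomial map in Kontsevich's first example has no extension to higher ranks that respects sums and tensor products.

Kontsevich also states a weaker conjecture \cite[Conjecture 1]{Kontsevich}, which concerns one rank at a time and allows an arbitrary variety over $\bQ$ as the phase space.
Our method relies on tensor products, and it does not decide that conjecture.
\vspace{10pt}

Statements (ii) and (iii) follow quickly from (i), whose proof runs as follows.

Let $S'\to S$ be the cyclic covering of degree $p$ defined by the local system that $\Phi$ trivializes.
If $\Phi$ were the pull-back by a self-map of $S$, this map would lift to $S'$ and induce a linear map $f\colon H^1(S',\bF_\ell)\to H^1(S,\bF_\ell)$.
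We first construct such an $f$ from the semiring alone.
The image under $\Phi$ of a local system induced from $S'$ gives a $p$-valued map between these spaces, and we show that it has a linear branch when $\ell$ is large.

Since $S'$ has larger genus than $S$, the map $f$ has a kernel.
If $\Phi(\bT[\ell])$ were not isotropic, there would therefore be classes $x,y$ on $S'$ with $x\cup y=0$ and $f(x)\cup f(y)\neq0$.
The vanishing of $x\cup y$ gives a Heisenberg local system of rank $\ell$ on $S'$.
We induce it to $S$, apply $\Phi$, and find in the result a Heisenberg local system for $f(x)$ and $f(y)$.
This forces $f(x)\cup f(y)=0$, a contradiction.
\vspace{10pt}

Drinfeld's count has been extended by Deligne and Flicker \cite{DeligneFlicker} to local systems with principal unipotent local monodromy, and by Yu \cite{Yu} to unramified local systems of any rank; Deligne \cite{Deligne} formulates general conjectures of this kind.
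The numerical pattern behind Kontsevich's proposal thus holds in all ranks, and our theorem concerns only the proposed explanation of it.

The comparison of the genera of $S$ and $S'$ is borrowed from the classical theory of the degree of maps between surfaces \cite{Kneser}.
The link between cup products and Heisenberg groups is also classical; see Dwyer \cite{Dwyer} for a general form.
What has to be supplied here is a substitute for the homomorphism of fundamental groups.
Kazhdan, Larsen and Varshavsky \cite{KLV} recover a group homomorphism from a homomorphism of representation semirings, provided that its source is the semiring of a connected reductive group and that it preserves irreducibility.
Neither condition holds in our setting, and a finite group is not determined by its semiring, as the two non-abelian groups of order $8$ show.
\vspace{10pt}

The article has four further sections.

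Section 1 recalls the cup product on a surface and its relation to Heisenberg local systems.

Section 2 collects the general tools.
Subsection 2.1 describes the action of a semiring endomorphism on representations with finite image, and Subsection 2.2 constructs linear branches of multivalued maps.

Section 3 proves Main Theorem (i) (Theorem \ref{thm:isotropy}).

Section 4 returns to curves over finite fields.
Subsection 4.1 proves (ii) and (iii) (Theorems \ref{thm:symplectic} and \ref{thm:count}).
Subsection 4.2 shows that the analogue of the conjecture is true in genus one, and that the Chebyshev example does not extend to all ranks.

\subsection{Conventions and Notations.}

Representations are finite-dimensional and complex, and we identify local systems with representations of the fundamental group.
For a group $\Gamma$, we write $R^+(\Gamma)$ for the semiring of isomorphism classes of semisimple representations.
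(A tensor product of semisimple representations is semisimple by Chevalley's theorem.)
An endomorphism of a semiring preserves sums, products, $0$ and $1$.
If $Q$ is a quotient of $\Gamma$, we regard $R^+(Q)$ as a subsemiring of $R^+(\Gamma)$.

In Sections 1--3, $\ell$ is an odd prime and $\zeta$ is a fixed primitive $\ell$-th root of unity.
For $x\in\Hom(\Gamma,\bF_\ell)$, we denote by $L_x$ the character $\gamma\mapsto\zeta^{x(\gamma)}$.
The dual of an $\bF_\ell$-vector space $A$ is $A^*$, and the dual of a representation $V$ is $V^\vee$.

We repeatedly use that a finite-dimensional $\bF_\ell$-vector space $A$ is not a union of $\ell$ or fewer proper subspaces.
Indeed, such a union has at most $1+\ell(|A|/\ell-1)<|A|$ elements.

\section{Local Systems on a Surface.}

This section contains the facts about surface groups that we need.

\subsection{The cup product.}

Let
\[
\Delta=\Big\langle u_1,v_1,\dots,u_h,v_h\ \Big|\ \prod_{k=1}^h[u_k,v_k]=1\Big\rangle
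\]
be the fundamental group of a closed oriented surface of genus $h$.
For a commutative ring $\Lambda$, the cup product on $\Hom(\Delta,\Lambda)\cong\Lambda^{2h}$ is the perfect alternating form
\[
\omega_\Delta(x,y)=\sum_{k=1}^h\big(x(u_k)y(v_k)-y(u_k)x(v_k)\big).
\]
The natural symplectic form \cite{Goldman} on the torus $\Hom(\Delta,\bC^\times)$ is the translation-invariant form equal to $\omega_\Delta$ on the Lie algebra $\Hom(\Delta,\bC)$.
A subgroup of index $d$ in $\Delta$ is the fundamental group of a closed oriented surface of genus $1+d(h-1)$.

\subsection{Heisenberg local systems.}

\begin{lemma}\label{lem:heisenberg}
Let $x,y\in\Hom(\Delta,\bF_\ell)$ be linearly independent.

\textup{(i)} If $\omega_\Delta(x,y)=0$, then $\Delta$ has a representation $H$ of rank $\ell$, whose image is nilpotent of class at most $2$ and of exponent $\ell$, such that
\[
|\tr(\delta\mid H)|=\begin{cases}\ell&\text{if }x(\delta)=y(\delta)=0,\\0&\text{otherwise.}\end{cases}
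\]
In particular, $H\otimes H^\vee\cong\bigoplus_{\eta\in\bF_\ell x+\bF_\ell y}L_\eta$.

\textup{(ii)} If $\Delta$ has an irreducible representation $H$ of rank $\ell$ with $H\otimes L_x\cong H\cong H\otimes L_y$, then $\omega_\Delta(x,y)=0$.
\end{lemma}

\begin{proof}
If invertible matrices $X,Y$ satisfy $XY=\zeta^cYX$, then
\begin{equation}\label{eq:commutator}
[X^iY^j,X^{i'}Y^{j'}]=\zeta^{c(ij'-ji')}.
\end{equation}

(i) Define $X,Y\in\GL_\ell(\bC)$ on a basis $(e_j)_{j\in\bF_\ell}$ by $Xe_j=\zeta^je_j$ and $Ye_j=e_{j+1}$.
Then $XY=\zeta YX$.
The two matrices generate a group of class $2$, whose exponent is $\ell$ because $\ell$ is odd.
Send each generator $\delta\in\{u_k,v_k\}$ to $X^{x(\delta)}Y^{y(\delta)}$.
By (\ref{eq:commutator}), the relator goes to $\zeta^{\omega_\Delta(x,y)}=1$, so we obtain a representation $H$.
Every $\delta\in\Delta$ acts on it by a root of unity times $X^{x(\delta)}Y^{y(\delta)}$.
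Since $X^iY^j$ has trace zero unless $i=j=0$ in $\bF_\ell$, the formula for the trace follows.
The last assertion is obtained by comparing characters.

(ii) Write $\rho$ for the action on $H$.
By assumption, there are $X,Y\in\GL(H)$ with
\[
\rho(\delta)X\rho(\delta)^{-1}=\zeta^{x(\delta)}X,\qquad
\rho(\delta)Y\rho(\delta)^{-1}=\zeta^{y(\delta)}Y\qquad(\delta\in\Delta).
\]
The $\ell^2$ elements $X^iY^j$ with $0\leq i,j<\ell$ are eigenvectors of $\Delta$ for distinct characters, so they form a basis of $\End(H)$.
The commutator $[X,Y]$ commutes with $\rho$ and has determinant $1$.
It is therefore a scalar $\zeta^c$, and $c\neq0$ in $\bF_\ell$ because $\End(H)$ is not commutative.

For $\delta\in\Delta$, choose integers $i\equiv y(\delta)/c$ and $j\equiv-x(\delta)/c$ modulo $\ell$.
Conjugation by $X^iY^j$ and conjugation by $\rho(\delta)$ agree on $X$ and $Y$, so $\rho(\delta)$ is a scalar multiple of $X^iY^j$.
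Now (\ref{eq:commutator}) gives $1=\prod_k[\rho(u_k),\rho(v_k)]=\zeta^{\omega_\Delta(x,y)/c}$.
\end{proof}

\section{Endomorphisms of Representation Semirings.}

Nothing in this section is specific to surfaces.

\subsection{Representations with finite image.}

An endomorphism of $R^+(\Gamma)$ need not come from a group homomorphism.
On each finite quotient, however, it comes from a map of sets.

\begin{lemma}\label{lem:classmap}
Let $\Gamma$ be a group, let $\Phi$ be an endomorphism of $R^+(\Gamma)$, and let $Q$ be a finite quotient of $\Gamma$.

\textup{(i)} There is a map $\psi\colon\Gamma\to Q$ such that $\tr(\gamma\mid\Phi(V))=\tr(\psi(\gamma)\mid V)$ for all $\gamma\in\Gamma$ and $V\in R^+(Q)$.

\textup{(ii)} For $V\in R^+(Q)$, we have $\dim\Phi(V)=\dim V$ and $\Phi(V^\vee)=\Phi(V)^\vee$.

\textup{(iii)} The set $K=\psi^{-1}(1)$ is a normal subgroup of finite index in $\Gamma$, and it acts trivially on $\Phi(V)$ for every $V\in R^+(Q)$.
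\end{lemma}

\begin{proof}
(i) For fixed $\gamma$, the map $V\mapsto\tr(\gamma\mid\Phi(V))$ extends to a unital $\bC$-algebra homomorphism from the algebra of class functions on $Q$ to $\bC$.
Such a homomorphism is the evaluation at a conjugacy class, and we choose $\psi(\gamma)$ in that class.

(ii) Put $W=\Phi(\bC[Q])$.
It is non-zero because it contains the trivial representation.
Applying $\Phi$ to $V\otimes\bC[Q]\cong\bC[Q]^{\oplus\dim V}$ and taking dimensions gives $\dim\Phi(V)=\dim V$.
By (i), the character of $\Phi(V^\vee)$ is the complex conjugate of that of $\Phi(V)$.
The second assertion therefore follows from the finiteness in (iii), whose proof does not use it.

(iii) By (i), the character of $W$ equals $|Q|=\dim W$ on $K$ and vanishes elsewhere.
The image of $\Gamma$ spans a semisimple subalgebra of $\End(W)$, on which the trace form is non-degenerate.
Choose a basis of this algebra in the image of $\Gamma$.
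An element of the image is determined by the traces of its products with the basis elements, and each of these traces is $0$ or $|Q|$.
Hence the image is finite, and $K$ is the kernel of the action on $W$.
Finally, $\Phi(V)$ is a direct summand of $W$ for every irreducible representation $V$ of $Q$.
\end{proof}

The next lemma converts an equality of traces into an equality of eigenvalues.

\begin{lemma}\label{lem:roots}
Let $p<\ell$.
If two multisets of $p$ roots of unity of $\ell$-power order have the same sum, then they are equal.
\end{lemma}

\begin{proof}
Write the multisets as $\{\xi^{e_j}\}$ and $\{\xi^{e'_j}\}$, where $\xi$ is a primitive $\ell^k$-th root of unity, $k\geq1$ and $0\leq e_j,e'_j<\ell^k$.
The polynomial $D(t)=\sum_jt^{e_j}-\sum_jt^{e'_j}$ vanishes at $\xi$.
It is therefore the product of $\sum_{i=0}^{\ell-1}t^{i\ell^{k-1}}$ and an integral polynomial of degree less than $\ell^{k-1}$.
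It follows that the sum of the positive coefficients of $D$ is divisible by $\ell$.
This sum is at most $p$, so $D$ has no positive coefficient.
Since $D(1)=0$, we get $D=0$.
\end{proof}

\subsection{Linear branches of multivalued maps.}

Let $p$ be a prime, let $A$ and $B$ be finite-dimensional $\bF_\ell$-vector spaces, and let $\sigma$ be an automorphism of $A$ with $\sigma^p=1$.
Its transpose $\sigma^*$ acts on $A^*$ with orbits of size $1$ or $p$.

\begin{proposition}\label{prop:branch}
Assume that $\ell>3p^4$.
Suppose that we are given a multiset $m(\eta)$ of $p$ elements of $B$ for each $\eta\in A$, and an element $a(b)\in A^*$ for each $b\in B^*$, such that
\begin{equation}\label{eq:pairing}
\big\{\langle\mu,b\rangle\big\}_{\mu\in m(\eta)}=\big\{\langle\sigma^i\eta,a(b)\rangle\big\}_{i\in\bZ/p\bZ}
\end{equation}
as multisets, for all $\eta$ and $b$.
Let $O(b)$ be the $\sigma^*$-orbit of $a(b)$.
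Then there is a linear map $\varphi\colon B^*\to A^*$ with $\varphi(b)\in O(b)$ for every $b$.
\end{proposition}

\begin{proof}
Suppose first that every $O(b)$ is a single point.
Then $\langle\eta,a(b)\rangle=\langle\mu,b\rangle$ for any $\mu\in m(\eta)$.
Hence $b\mapsto a(b)$ is linear, and we take it as $\varphi$.

Otherwise, fix $b_0$ such that $O(b_0)$ has $p$ elements, and put $\lambda=a(b_0)$.
By (\ref{eq:pairing}), we may choose for each $\eta$ an element $\mu(\eta)\in m(\eta)$ with $\langle\mu(\eta),b_0\rangle=\langle\eta,\lambda\rangle$.
For $b\in B^*$ and $t\in\{0,1,\dots,p\}\subset\bF_\ell$, put
\[
E_t(b)=O(b+tb_0)-t\lambda\subset A^*.
\]

We claim that $\bigcap_tE_t(b)$ has at most one element.
Let $e$ and $e'$ belong to it.
For each $t$, there is an $i_t\in\bZ/p\bZ$ with $e'+t\lambda=(\sigma^*)^{i_t}(e+t\lambda)$.
Two of the $p+1$ values of $t$ have the same index $i$.
Subtracting the two equations gives $(\sigma^*)^i\lambda=\lambda$.
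Thus $i=0$ and $e=e'$, as claimed.

Call $\eta$ \emph{$b$-generic} if distinct elements of $\bigcup_tE_t(b)$ take distinct values at $\eta$.
This union has at most $p^2+p$ elements, and
\[
\binom{p^2+p}{2}=\frac{p^4+2p^3-p}{2}<p^4.
\]
Hence the elements that are not $b$-generic lie in fewer than $p^4$ hyperplanes, and in particular $b$-generic elements exist.
Let $\eta$ be one.
We have
\[
\langle\mu(\eta),b\rangle=\langle\mu(\eta),b+tb_0\rangle-t\langle\eta,\lambda\rangle.
\]
By (\ref{eq:pairing}) for $b+tb_0$, each $E_t(b)$ therefore contains an element whose value at $\eta$ is $\langle\mu(\eta),b\rangle$.
These elements coincide because $\eta$ is $b$-generic.
So $\bigcap_tE_t(b)$ consists of exactly one element $\varphi(b)$.
It lies in $E_0(b)=O(b)$, and
\[
\langle\eta,\varphi(b)\rangle=\langle\mu(\eta),b\rangle\qquad\text{for every $b$-generic $\eta$.}
\]

For $b,b'\in B^*$, the linear form $\varphi(b+b')-\varphi(b)-\varphi(b')$ thus vanishes outside a union of fewer than $3p^4$ hyperplanes.
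If it were non-zero, then $A$ would be a union of at most $3p^4<\ell$ hyperplanes.
Hence $\varphi$ is additive, that is, $\bF_\ell$-linear.
\end{proof}

\section{Endomorphisms That Trivialize a Character.}

Throughout this section, $\Gamma$ is the fundamental group of a closed oriented surface of genus $g\geq2$, and $\Phi$ is an endomorphism of $R^+(\Gamma)$.
We assume that $\Phi(\chi)=1$ for a character $\chi$ of prime order $p$, and we fix a prime $\ell>3p^4$.
We first compute $\Phi$ on representations induced from characters of $\ker\chi$, and then apply it to an induced Heisenberg representation.

\subsection{Induced characters.}

Put $U=\ker\chi$ and
\[
A=\Hom(U,\bF_\ell),\qquad B=\Hom(\Gamma,\bF_\ell).
\]
Because $g\geq2$, we have
\begin{equation}\label{eq:genus}
\dim A=2+p(2g-2)>2g=\dim B.
\end{equation}
Since $\Phi$ is multiplicative, there is a linear map $\Phi_\ell\colon B\to B$ with $\Phi(L_\beta)=L_{\Phi_\ell(\beta)}$.

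Fix $s\in\Gamma\setminus U$, and define an automorphism $\sigma$ of $A$ by $(\sigma\eta)(\delta)=\eta(s^{-1}\delta s)$.
It satisfies $\sigma^p=1$.
For a representation $H$ of $U$ and $\delta\in U$, we have
\begin{equation}\label{eq:induced}
\tr(\delta\mid\Ind_U^\Gamma H)=\sum_{i=0}^{p-1}\tr(s^{-i}\delta s^i\mid H).
\end{equation}

Let $U_0$ be the subgroup of $U$ generated by $[[U,U],U]$ and all $\ell$-th powers.
It is characteristic in $U$, hence normal in $\Gamma$.
The group $P=U/U_0$ is finitely generated, nilpotent and of exponent $\ell$, so it is a finite $\ell$-group.
It is normal of index $p$ in $Q=\Gamma/U_0$.
We apply Lemma \ref{lem:classmap} to $Q$, and keep the notation $\psi$ and $K$.

As $\Phi(\chi)=1$, we have $\chi(\psi(\gamma))=1$ for every $\gamma$, so $\psi$ takes values in $P$.
We write $a_\gamma\in A^*$ for the evaluation at $\psi(\gamma)$, and $b_\gamma\in B^*$ for the evaluation at $\gamma$.

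\begin{lemma}\label{lem:lgroup}
The group $\Gamma/K$ is an $\ell$-group.
In particular, for $V\in R^+(Q)$, the rank of every irreducible constituent of $\Phi(V)$ is a power of $\ell$.
\end{lemma}

\begin{proof}
Let $Z\subset Q$ be a subgroup of order $p$.
Then $P$ acts simply transitively on $Q/Z$.
Since $\psi(\Gamma)\subset P$, the character of $\Phi(\bC[Q/Z])$ equals $|P|$ on $K$ and vanishes elsewhere.
The multiplicity of the trivial representation in it is $|P|/[\Gamma:K]$, and this must be an integer.
\end{proof}

\begin{proposition}\label{prop:lift}
There is a linear map $f\colon A\to B$ with the following properties, where $f_i=f\circ\sigma^i$.

\textup{(i)} $\Phi(\Ind_U^\Gamma L_\eta)=\bigoplus_{i\in\bZ/p\bZ}L_{f_i(\eta)}$ for every $\eta\in A$.

\textup{(ii)} For every $\gamma\in\Gamma$, the element $a_\gamma$ lies in the $\sigma^*$-orbit of $f^*(b_\gamma)$.

\textup{(iii)} $f_i(\beta|_U)=\Phi_\ell(\beta)$ for every $\beta\in B$ and every $i$.
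\end{proposition}

\begin{proof}
(i) The representation $\Phi(\Ind_U^\Gamma L_\eta)$ has rank $p<\ell$.
By Lemma \ref{lem:lgroup}, it is a sum of characters $\theta_1,\dots,\theta_p$ of $\ell$-power order.
Lemma \ref{lem:classmap} (i) and (\ref{eq:induced}) give
\begin{equation}\label{eq:traces}
\sum_{j=1}^p\theta_j(\gamma)=\sum_{i\in\bZ/p\bZ}\zeta^{\langle\sigma^i\eta,a_\gamma\rangle}\qquad(\gamma\in\Gamma).
\end{equation}
By Lemma \ref{lem:roots}, the terms on the two sides agree as multisets.
Hence $\theta_j^\ell=1$, so $\theta_j=L_{\mu_j}$ for some $\mu_j\in B$.

Put $m(\eta)=\{\mu_1,\dots,\mu_p\}$.
For each $b\in B^*$, choose $\gamma$ with $b_\gamma=b$ and put $a(b)=a_\gamma$.
The equality of multisets just obtained is (\ref{eq:pairing}).
Let $\varphi$ be the map given by Proposition \ref{prop:branch}, and let $f$ be its transpose.
Since $\varphi(b)$ lies in the orbit of $a(b)$, we have
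\[
\sum_j\zeta^{\langle\mu_j,b\rangle}=\sum_i\zeta^{\langle\sigma^i\eta,\varphi(b)\rangle}=\sum_i\zeta^{\langle f_i(\eta),b\rangle}
\]
for all $b\in B^*$.
So the two sides of (i) have the same character.

(ii) By (i) and (\ref{eq:traces}), the two functions
\[
\eta\mapsto\sum_i\zeta^{\langle\eta,(\sigma^*)^ia_\gamma\rangle}
\qquad\text{and}\qquad
\eta\mapsto\sum_i\zeta^{\langle\eta,(\sigma^*)^if^*(b_\gamma)\rangle}
\]
on $A$ are equal.
The assertion follows from the linear independence of the characters of $A$.

(iii) We have $\Ind_U^\Gamma L_{\beta|_U}\cong\bigoplus_{j=0}^{p-1}L_\beta\otimes\chi^j$.
The image of this under $\Phi$ is $L_{\Phi_\ell(\beta)}^{\oplus p}$, and we compare it with (i).
\end{proof}

\subsection{Isotropy.}

\begin{theorem}\label{thm:isotropy}
Under the assumptions of this section, $\Phi_\ell(B)$ is isotropic for $\omega_\Gamma$.
\end{theorem}

We argue by contradiction, starting from the following consequence of (\ref{eq:genus}).

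\begin{lemma}\label{lem:pair}
Assume that $\Phi_\ell(B)$ is not isotropic.
Then there are $x,y\in A$ such that $\omega_U(x,y)=0$ and $\omega_\Gamma(f_i(x),f_i(y))\neq0$ for every $i\in\bZ/p\bZ$.
\end{lemma}

\begin{proof}
Since $\omega_U$ is perfect, there are endomorphisms $T_i$ of $A$ with
\[
\omega_\Gamma(f_i(x),f_i(y))=\omega_U(T_ix,y)\qquad(x,y\in A).
\]
The assumption and Proposition \ref{prop:lift} (iii) show that $T_i\neq0$.
By (\ref{eq:genus}), $f_i$ is not injective, and hence neither is $T_i$.
Thus the kernel and the image of $T_i$ are both proper subspaces of $A$.

As $2p\leq\ell$, we may choose $x$ outside all these kernels and images.
Then $T_ix\notin\bF_\ell x$ for every $i$.
The linear form $\omega_U(T_ix,\cdot)$ is therefore non-zero on the orthogonal complement $x^\perp$ of $x$.
We choose $y\in x^\perp$ outside the kernels of these $p$ forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isotropy}]
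Suppose that $\Phi_\ell(B)$ is not isotropic, and take $x,y$ as in Lemma \ref{lem:pair}.
For every $i$, the elements $f_i(x)$ and $f_i(y)$ are linearly independent, so the subgroup
\[
\Gamma_i=\ker f_i(x)\cap\ker f_i(y)
\]
has index $\ell^2$ in $\Gamma$.
In particular $x$ and $y$ are linearly independent.
Let $H$ be the representation of $U$ attached to them by Lemma \ref{lem:heisenberg} (i).
It factors through $P$, so $V=\Ind_U^\Gamma H$ belongs to $R^+(Q)$.
Put $W=\Phi(V)$, which has rank $p\ell$.

We first bound the number of constituents of $W$.
By Lemma \ref{lem:classmap} (i), (\ref{eq:induced}) and Lemma \ref{lem:heisenberg} (i),
\[
|\tr(\gamma\mid W)|\leq\ell\cdot\#\big\{i\in\bZ/p\bZ\ \big|\ \langle\sigma^ix,a_\gamma\rangle=\langle\sigma^iy,a_\gamma\rangle=0\big\}.
\]
The right-hand side depends only on the $\sigma^*$-orbit of $a_\gamma$.
By Proposition \ref{prop:lift} (ii), we may replace $a_\gamma$ by $f^*(b_\gamma)$, which gives
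\[
|\tr(\gamma\mid W)|\leq\sum_{i\in\bZ/p\bZ}\ell\cdot\mathbf{1}_{\Gamma_i}(\gamma).
\]
All these functions factor through a finite quotient of $\Gamma$.
For the uniform probability measure on it, each summand has $L^2$-norm $1$.
Hence the character of $W$ has norm at most $p$.
If $W_1,\dots,W_d$ are the distinct irreducible constituents of $W$, we conclude that $d\leq p^2$.

Next we find a constituent that is invariant under twisting by the plane $D=\bF_\ell f(x)+\bF_\ell f(y)\subset B$.
By the projection formula, $V\otimes V^\vee$ has the direct summand
\[
\Ind_U^\Gamma(H\otimes H^\vee)\cong\bigoplus_{\eta\in\bF_\ell x+\bF_\ell y}\Ind_U^\Gamma L_\eta.
\]
We apply $\Phi$, and use Lemma \ref{lem:classmap} (ii) and Proposition \ref{prop:lift} (i).
This shows that $W\otimes W^\vee$ contains $L_\beta$ for every $\beta\in D$.
In other words, $D$ is covered by the $d^2\leq p^4$ sets
\[
D_{jk}=\{\beta\in D\mid W_j\otimes L_\beta\cong W_k\}.
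\]
Each $D_{jk}$ is empty or a coset of the subgroup $D_{jj}$.
If every $D_{jj}$ were a proper subgroup of $D$, we would get $\ell^2\leq p^4\ell$, contrary to the choice of $\ell$.
So $D_{jj}=D$ for some $j$.

By Lemma \ref{lem:lgroup}, the rank of this $W_j$ is a power of $\ell$.
It is at most $p\ell<\ell^2$, and it is not $1$, because a character is not invariant under a non-trivial twist.
Thus $W_j$ is irreducible of rank $\ell$ and invariant under twisting by $L_{f(x)}$ and $L_{f(y)}$.
Lemma \ref{lem:heisenberg} (ii) gives $\omega_\Gamma(f(x),f(y))=0$, contradicting the choice of $x$ and $y$.
\end{proof}

\begin{remark}
The proof uses only the restriction of $\Phi$ to $R^+(Q)$, and $Q$ is a finite solvable group.
The theorem therefore also applies to operations defined only on local systems with finite solvable monodromy.
\end{remark}

\section{Curves over Finite Fields.}

We now deduce the failure of Kontsevich's Conjecture, and then examine two neighbouring cases.

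\subsection{Curves of genus at least two.}

In this subsection, $S$ is a closed oriented surface of genus $g\geq2$, and $\Phi$ is an endomorphism of $R^+(S)$.
The invertible elements of $R^+(S)$ are the local systems of rank one, so $\Phi$ restricts to an endomorphism of the abstract group $\bT=H^1(S,\bC^\times)$.

\begin{theorem}\label{thm:symplectic}
Assume that $\Phi|_{\bT}$ agrees with a rational map on a dense Zariski open subset, and that this map multiplies the symplectic form by a constant $c$.
Then $c\in\{0,1,-1\}$.
\end{theorem}

\begin{proof}
A group homomorphism that is regular on a dense open subset is regular on every translate of that subset, hence everywhere.
So $\Phi|_{\bT}$ is an endomorphism of the algebraic torus $\bT=H^1(S,\bZ)\otimes\bC^\times$, induced by an endomorphism $M$ of $H^1(S,\bZ)$.
By assumption, $M$ multiplies the cup product by $c$.
Hence $c\in\bZ$ and $\det M=c^g$.

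Suppose that $|c|\geq2$, and let $p$ be a prime divisor of $c$.
Then $M$ is not injective modulo $p$, so $\Phi$ trivializes a character of order $p$.
If $\ell>3p^4$ is a prime not dividing $c$, then $\Phi(\bT[\ell])$ is the whole of $H^1(S,\bF_\ell)$, which is not isotropic.
This contradicts Theorem \ref{thm:isotropy}.
\end{proof}

All three values of $c$ occur, as one sees by pulling back along a constant map, the identity and an orientation-reversing homeomorphism.

Let $C$ be a smooth, projective and geometrically connected curve of genus $g$ over $\bF_q$.
By geometric class field theory, the rank one $\ell$-adic local systems on $C_{\overline{\bF}_q}$ fixed by $\Fr^n$ correspond to the characters of $\Jac_C(\bF_{q^n})$; see \cite[1.1]{Kontsevich}.
They have finite order, and in particular they are motivic.
Main Theorem (iii) is therefore the following statement.

\begin{theorem}\label{thm:count}
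Let $G_n$ be the set of elements of $H^1(S,\overline{\bQ}^\times)\subset\bT$ fixed by $\Phi^n$.
Then $\#G_n\neq\#\Jac_C(\bF_{q^n})$ for some $n\geq1$.
\end{theorem}

\begin{proof}
Suppose that equality holds for all $n$.
Then each $G_n$ is a finite group, so it is the group of torsion points of $\bT$ fixed by $\Phi^n$.
For a prime $r$, the $r$-primary torsion subgroup of $\bT$ is isomorphic to $(\bQ_r/\bZ_r)^{2g}$, and $\Phi$ acts on it by a matrix $M_r$ over $\bZ_r$.
The finiteness of $G_n$ shows that $\det(M_r^n-1)\neq0$ and that $v_r(\#G_n)=v_r(\det(M_r^n-1))$, where $v_r$ is the valuation on $\overline{\bQ}_r$ with $v_r(r)=1$.

By Weil's theorem \cite[\S21]{Mumford}, we have $\#\Jac_C(\bF_{q^n})=\prod_{j=1}^{2g}(\alpha_j^n-1)$, where the $\alpha_j$ are the roots of a monic integral polynomial with constant term $q^g$.
Hence
\begin{equation}\label{eq:valuations}
v_r\big(\det(M_r^n-1)\big)=\sum_{j=1}^{2g}v_r(\alpha_j^n-1)<\infty\qquad(n\geq1).
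\end{equation}

Let $\alpha\in\overline{\bQ}_r$ be integral and not a root of unity.
If $\alpha$ is not a unit, then $v_r(\alpha^n-1)=0$ for all $n$.
If it is a unit and $n_0$ is sufficiently divisible, then $v_r(\alpha^{n_0}-1)>1$, and the binomial formula gives $v_r(\alpha^{n_0r^k}-1)=v_r(\alpha^{n_0}-1)+k$ for all $k\geq0$.
We put $n=n_0r^k$ in (\ref{eq:valuations}) and compare the coefficients of $k$.
It follows that there are as many units among the eigenvalues of $M_r$ as among the $\alpha_j$.

Since $\prod_j\alpha_j=q^g$, the matrix $M_r$ is invertible over $\bZ_r$ exactly when $r$ differs from the characteristic $p$ of $\bF_q$.
So $\Phi$ trivializes a character of order $p$, and it is bijective on $\bT[\ell]$ for every prime $\ell\neq p$.
This contradicts Theorem \ref{thm:isotropy}.
\end{proof}

\begin{corollary}
Kontsevich's Conjecture is false for every $q$ and every curve $C$ of genus at least two over $\bF_q$.
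\end{corollary}

\begin{proof}
An endomorphism of the tensor category, followed by semisimplification, gives an endomorphism of $R^+(S)$ with the same action on $\bT$.
Theorem \ref{thm:symplectic} excludes the conjunction of (K1) and (K2), and Theorem \ref{thm:count} excludes (K3).
\end{proof}

\subsection{Genus one and the sphere with three punctures.}

The hypothesis $g\geq2$ entered the proof only through (\ref{eq:genus}).
It cannot be dropped, because in genus one Kontsevich's monomial map \cite[1.1]{Kontsevich} comes from a self-map of the surface.

\begin{proposition}
Let $C$ be an elliptic curve over $\bF_q$, and let $S$ be a closed oriented surface of genus one.
Then $\pi_1(S)$ has an endomorphism $M$ such that the pull-back by $M$ satisfies \textup{(K1)}, \textup{(K2)} and, for irreducible local systems, \textup{(K3)}.
\end{proposition}

\begin{proof}
The geometric fundamental group of $C$ is the product $T=\prod_rT_r$ of its Tate modules \cite[\S18]{Mumford}.
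Thus irreducible local systems have rank one on both sides.
If $F$ is the Frobenius endomorphism of $C$, the local systems fixed by $\Fr^n$ are the characters of the finite group $T/(F^n-1)T$.
It suffices to find a lattice $\Lambda\cong\bZ^2$ with an endomorphism $M$ of determinant $q$, together with compatible isomorphisms $\Lambda/(M^n-1)\Lambda\cong T/(F^n-1)T$.

Let $p$ be the characteristic.
If $F\in\bZ$, then $T_p=0$, and we take $\Lambda=\bZ^2$ and $M=F$.
Otherwise $\bQ(F)$ is a quadratic field.
For $r\neq p$, the module $T_r$ is isomorphic to a $\bZ_r[F]$-lattice in $\bQ(F)\otimes\bQ_r$, which can be taken to be $\bZ_r[F]$ for almost all $r$.
Let $\Lambda\subset\bQ(F)$ be the lattice with these completions and with completion $\bZ_p[F]$ at $p$, and let $M$ be the multiplication by $F$.
This gives the required isomorphisms away from $p$.
At $p$, the module $\bZ_p[F]$ is the sum of a part on which $F$ is topologically nilpotent and a part on which it is invertible.
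The former does not contribute to the cokernel of $M^n-1$.
The latter is isomorphic to $T_p$: both are zero if $C$ is supersingular, and otherwise both are $\bZ_p$ with $F$ acting by the unit root.
\end{proof}

Finally, let $\Gamma=\langle c_0,c_1,c_\infty\mid c_0c_1c_\infty=1\rangle$ be the fundamental group of the sphere with three punctures.
The Chebyshev map of \cite[1.2.1]{Kontsevich} acts on $\mathrm{SL}_2$-local systems by raising the eigenvalues of the three local monodromies to the $q$-th power.
This rule has no extension to all ranks that respects sums and tensor products.

\begin{proposition}
Let $q>1$ be a power of a prime $p$.
There is no endomorphism $\Phi$ of $R^+(\Gamma)$ such that, for every $V$ and every $i\in\{0,1,\infty\}$, the eigenvalues of $c_i$ on $\Phi(V)$ are the $q$-th powers of its eigenvalues on $V$.
\end{proposition}

\begin{proof}
Choose distinct primes $r,r'\geq5$ different from $p$.
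The hyperbolic triangle group of type $(p,r,r')$ is finitely generated and linear, hence residually finite.
So $\Gamma$ has a representation $V$ with finite image on which $c_0,c_1,c_\infty$ have orders $p,r,r'$.
If $\Phi$ existed, then $\Phi(V)$ would have finite image by Lemma \ref{lem:classmap}.
The orders of $c_0,c_1,c_\infty$ on $\Phi(V)$ could then be read off from their eigenvalues, and they would be $1,r,r'$.
This is incompatible with $c_0c_1c_\infty=1$.
\end{proof}

\end{document}
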